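\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\tv}{\mathtt v}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sd}{sd}

\title[An elementary proof of topological invariance]{Intersection homology with general perversities.\\ An elementary proof of topological invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
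\keywords{Intersection homology; Topological invariance; CS set; Filtered simplex.}
\subjclass{55N33, 57N80}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that the intersection homology of a CS set, for a K-perversity, is unchanged when one passes to the intrinsic stratification. Under one more condition, the same holds for tame intersection homology.

We give a short proof of both statements, starting from the definition of the chains. A single argument covers the two homologies and applies to any refinement of CS sets. It uses no sheaves and no K\"unneth formula, and it never computes the homology of a link.
\end{abstract}

\maketitle

Intersection homology is built from a stratification and a perversity. For their perversities, Goresky and MacPherson \cite{GM1,GM2} showed that the result depends only on the space. King \cite{King} extended this to CS sets, by comparing a CS set $X$ with its intrinsic CS set $X^*$. In \cite{CST}, Chataur, Saralegi-Aranguren and Tanr\'e let the perversity $\ov p$ be a function on the set of strata. They single out the K-perversities and the K$^*$-perversities (Definition~\ref{def:K}), which induce a perversity $\nu_*\ov p$ on $X^*$. Our purpose is to give a simple proof of their main theorem.

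\begin{theorem}[{\cite[Theorem C]{CST}}]\label{thm:A}
If $\ov p$ is a K-perversity on a CS set $X$, the identity map $\nu\colon X\to X^*$ induces an isomorphism
$$H^{\ov p}_*(X;G)\cong H^{\nu_*\ov p}_*(X^*;G).$$
If $\ov p$ is a K$^*$-perversity, it also induces an isomorphism of tame intersection homologies,
$$\gH^{\ov p}_*(X;G)\cong \gH^{\nu_*\ov p}_*(X^*;G).$$
\end{theorem}

Nothing is gained by restricting to $X^*$. Given two $n$-dimensional CS sets $X$ and $X'$ with the same underlying space, call $X$ a \emph{refinement} of $X'$ if each stratum of $X$ lies in a stratum of $X'$.

\begin{theorem}\label{thm:B}
Let $X$ be a refinement of $X'$, and let $\ov p$, $\ov q$ be perversities on $X$, $X'$. Suppose that, whenever a stratum $S$ of $X$ lies in a stratum $T$ of $X'$, we have
$$\ov q(T)\leq \ov p(S)\quad\text{and, if $T$ is singular,}\quad \ov p(S)\leq \ov q(T)+\dim T-\dim S.$$
\begin{enumerate}[\rm (i)]
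\item The identity induces an isomorphism $H^{\ov p}_*(X;G)\cong H^{\ov q}_*(X';G)$.
\item If, in addition, $\ov p(S)\leq\codim S-2$ whenever $S$ is singular and $T$ is regular, it induces an isomorphism $\gH^{\ov p}_*(X;G)\cong \gH^{\ov q}_*(X';G)$.
\end{enumerate}
\end{theorem}

The proof rests on two observations. The first is that the allowability of a filtered simplex can be read on its vertices. It follows that an intersection chain splits into intersection chains when its simplices are sorted by their first vertex, and this gives the Mayer-Vietoris property.

The second is that the chains of $X$ form a subcomplex of the chains of $X'$, and that a cycle of the \emph{quotient} is easy to kill in a conical chart of $X$ centred at a point $x$. In high degrees, we take its cone. In low degrees, we move it off the stratum of $x$. The obstruction to doing so lies in the local homology of $X'$ at $x$, which may be computed in a chart of $X'$, where it vanishes for lack of chains. The relative position of the two charts plays no role.

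\medskip
The statements are not new. Here is how the argument relates to the earlier proofs.

-- The proof in \cite{CST} follows King. It obtains Mayer-Vietoris sequences by sorting simplices according to their ``bad faces'', and appeals to a local-to-global theorem from \cite{FBook}. The local step analyses a homeomorphism between the two charts. It uses a homology sphere, the cone formula, and a K\"unneth theorem imported through a comparison with King's chains, and it has four cases for each homology. We keep the subdivision, prism and cone operators of that proof, and need none of the results just listed.

-- Refinements were treated by Valette \cite{Val} for PL pseudomanifolds, and the inequalities of Theorem~\ref{thm:B} go back to that work. For CS sets, Saralegi-Aranguren \cite{Sar} factors a refinement into simple ones and applies King's method to each of them.

-- The closest work is Friedman's \cite[Proof 2 and Remark 2]{FShort}, developed in \cite{FTors}. Our two ranges of degrees are the chain counterparts of his verifications of the stalk and costalk axioms of \cite{GM2}. His argument is short once one has the axiomatic characterizations of the Deligne sheaf, the constructibility theorems on CS sets and a K\"unneth formula for costalks. To reach chains, one must also identify them with the Deligne sheaf. This yields the tame statement, for paracompact spaces and finitely generated coefficients, but not the non-tame statement for large perversities. Here Proposition~\ref{prop:shift} and one induction take the place of the sheaf theory, and these restrictions disappear.

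\medskip
Besides textbook singular homology and invariance of domain \cite{Hat}, we quote only the construction of $X^*$, which is needed to state Theorem~\ref{thm:A}. The coefficient group $G$ is any abelian group and is omitted from now on.

\tableofcontents

\section{CS sets and intersection chains}\label{sec:def}

\begin{quote}
We fix the definitions and rewrite allowability as a condition on vertices. The two intersection complexes become instances of one construction.
\end{quote}

The open cone on a compact space $L$ is $\rc L=L\times[0,1[\,/\,L\times\{0\}$. Its apex is $\tv$, and $\rc\emptyset=\{\tv\}$.

\begin{definition}
A \emph{CS set} of dimension $n$ is a Hausdorff space with closed subsets
$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$
satisfying the following condition. Each $x\in X_k\setminus X_{k-1}$ has an open neighborhood $U\subset X\setminus X_{k-1}$ with a homeomorphism $U\cong\R^k\times\rc L$, under which $x=(0,\tv)$ and $U\cap X_{k+j+1}=\R^k\times\rc L_j$ for $-1\leq j\leq n-k-1$. Here $L$ is compact, with closed subsets $\emptyset=L_{-1}\subset\dots\subset L_{n-k-1}=L$.

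We call $U$ a \emph{chart centred at $x$}, and $E=\R^k\times\{\tv\}$ its \emph{axis}. The components of the $k$-manifold $X_k\setminus X_{k-1}$ are the \emph{strata} of dimension $k$ and codimension $n-k$. They are \emph{regular} if $k=n$ and \emph{singular} otherwise. We set $\Sigma=X_{n-1}$, and write $d(x)$ for the dimension of the stratum of $x$.
\end{definition}

Charts can be shrunk, so every open set is a union of charts. In a chart, $d=k$ on $E$ and $d>k$ off $E$. By connectedness, a point $(u,[y,r])$ stays in its stratum when we change $u$, and also when we apply a contraction
\begin{equation}\label{eq:contraction}
s\cdot(u,[y,r])=(su,[y,sr]),\qquad 0<s\leq 1.
\end{equation}

Let $\Delta^i=[e_0,\dots,e_i]$ be the standard simplex and $C_*$ the singular chain complex. For $Z\subset X$, we write the elements of $C_*(X,Z)$ as combinations of simplices not contained in $Z$.

\begin{definition}[{\cite[Sections 2 and 3]{CST}}]
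A \emph{perversity} $\ov p$ assigns an integer to each stratum, and $0$ to the regular ones. A simplex $\sigma\colon\Delta^i\to X$ is \emph{filtered} if each $\sigma^{-1}(X_k)$ is empty or a front face $[e_0,\dots,e_j]$. It is \emph{$\ov p$-allowable} if $\sigma^{-1}(S)$ lies in the $(i-\codim S+\ov p(S))$-skeleton of $\Delta^i$, for every stratum $S$.

The chains $\xi\in C_*(X)$ such that $\xi$ and $\partial\xi$ consist of $\ov p$-allowable filtered simplices form a complex $C^{\ov p}_*(X)$. Its homology $H^{\ov p}_*(X)$ is the \emph{intersection homology}. The same definition in $C_*(X,\Sigma)$ gives the complex $\gC^{\ov p}_*(X)$ and the \emph{tame intersection homology} $\gH^{\ov p}_*(X)$.
\end{definition}

For $t=(t_0,\dots,t_i)\in\Delta^i$, let $\ell(t)$ be the largest $j$ with $t_j\neq0$.

\begin{definition}\label{def:weight}
A \emph{weight} on $X$ is a function $w\colon X\to\Z_{\geq0}$ which is constant on each stratum. A simplex $\sigma\colon\Delta^i\to X$ is \emph{$w$-admissible} if
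\begin{gather}
\sigma(t)\text{ and }\sigma(e_{\ell(t)})\text{ lie in the same stratum, for all }t\in\Delta^i,\label{eq:exit}\\
w(\sigma(e_j))\leq i-j,\text{ for }0\leq j\leq i.\label{eq:vertex}
\end{gather}
Fix a closed union of strata $Z$. A chain of $C_*(X,Z)$ is \emph{$w$-admissible} if all its simplices are. For an open set $U$, let $C^w_*(U)$ be the complex of the chains $\xi\in C_*(X,Z)$ whose simplices lie in $U$, and such that $\xi$ and $\partial\xi$ are $w$-admissible. For $V\subset U$ open, $H^w_*(U,V)$ is the homology of $C^w_*(U)/C^w_*(V)$.
\end{definition}

Condition \eqref{eq:exit} is that of Lurie's exit simplices \cite[Section A.6]{Lur}. Condition \eqref{eq:vertex} says that a vertex of weight $a$ is followed by at least $a$ vertices.

\begin{proposition}\label{prop:dictionary}
Given a perversity $\ov p$, let $w$ be the weight equal to $\max(0,\codim S-\ov p(S))$ on each stratum $S$. Then $C^w_*(X)=C^{\ov p}_*(X)$ if $Z=\emptyset$, and $C^w_*(X)=\gC^{\ov p}_*(X)$ if $Z=\Sigma$.
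\end{proposition}

\begin{proof}
The set $\{\ell=j\}$ is convex, contains $e_j$, and has closure $\{\ell\leq j\}=[e_0,\dots,e_j]$. A filtered simplex sends it into a single $X_k\setminus X_{k-1}$, hence into a single stratum. This is \eqref{eq:exit}. Conversely, under \eqref{eq:exit}, the set $\sigma^{-1}(X_k)$ is a closed union of sets $\{\ell=j\}$, so it is empty or a front face.

For such a simplex, $\sigma^{-1}(S)$ is the union of the sets $\{\ell=j\}$ with $\sigma(e_j)\in S$. Allowability thus means $j\leq i-\codim S+\ov p(S)$ whenever $\sigma(e_j)\in S$. As $i-j\geq0$, this is \eqref{eq:vertex}.
\end{proof}

An admissible simplex meeting the stratum of $x$ has a vertex in that stratum, so its dimension is at least $w(x)$. For a chart $U$ centred at $x$, with axis $E$, this gives
\begin{equation}\label{eq:nochains}
C^w_i(U)=C^w_i(U\setminus E)\qquad\text{if } i<w(x).
\end{equation}

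\section{Mayer-Vietoris property and local homology}\label{sec:MV}

\begin{quote}
We check that two classical arguments of singular homology respect admissibility. The CS set $X$, the weight $w$ and the subset $Z$ are fixed.
\end{quote}

\begin{proposition}\label{prop:affine}
Let $F_0\subset\dots\subset F_i=\Delta^i$ be faces with $\dim F_j=j$, and let $b_j$ be the barycenter of $F_j$. If $\sigma\colon\Delta^i\to X$ is admissible, so is $\sigma\circ\zeta$ for each of the affine simplices $\zeta$ below:
$$\begin{array}{ll}
{\rm (a)}\ \ [e_1,\dots,e_i],\qquad&{\rm (b)}\ \ [e_0,\dots,e_j,e_j,\dots,e_i],\\[2pt]
{\rm (c)}\ \ [b_0,\dots,b_i],&{\rm (d)}\ \ [F_j,b_j,\dots,b_i].
\end{array}$$
In {\rm (d)}, $F_j$ stands for the ordered list of its vertices.
\end{proposition}

\begin{proof}
Write $\zeta=[v_0,\dots,v_r]$. Since $\ell(b_j)$ is the index of the last vertex of $F_j$, it is at least $j$. In all four cases we therefore have
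$$\ell(v_0)\leq\dots\leq\ell(v_r)\qquad\text{and}\qquad i-\ell(v_a)\leq r-a\quad\text{for }0\leq a\leq r.$$
The first property gives $\ell(\zeta(t))=\ell(v_{\ell(t)})$, hence \eqref{eq:exit}. The second gives \eqref{eq:vertex}, because $w(\sigma(v_a))\leq i-\ell(v_a)$.
\end{proof}

\begin{proposition}\label{prop:MV}
For open sets $U$ and $V$, the inclusion $C^w_*(U)+C^w_*(V)\subset C^w_*(U\cup V)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
$\bullet$ \emph{Subdivision.} We use the operators of \cite[proof of Proposition 2.21]{Hat}, with the barycenter placed last. Explicitly, let $\iota$ be the identity of $\Delta^i$, and put $\beta[v_0,\dots,v_r]=(-1)^{r+1}[v_0,\dots,v_r,b_i]$. Set $\sd=\id$ and $T=0$ in degree $0$, and then
$$\sd\sigma=\sigma_*\beta(\sd\partial\iota),\qquad T\sigma=\sigma_*\beta(\iota-T\partial\iota).$$
We have $\partial\sd=\sd\partial$ and $\partial T+T\partial=\id-\sd$. Both operators preserve the chains of any subspace. They involve only simplices of types (c) and (d), so they preserve admissible chains. By the two identities, they act on $C^w_*(O)$ for every open set $O$.

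$\bullet$ \emph{Sorting by the first vertex.} Let $\eta\in C^w_*(X)$. Write $\eta=\sum_y\eta_y$, where $\eta_y$ collects the simplices whose first vertex is the point $y$. By (a), a non-admissible facet of an admissible simplex has the same first vertex as that simplex. So the coefficient in $\partial\eta_y$ of a non-admissible simplex $\tau$ is zero if $\tau(e_0)\neq y$. If $\tau(e_0)=y$, it equals the coefficient of $\tau$ in $\partial\eta$, which is also zero. Hence $\eta_y\in C^w_*(X)$.

$\bullet$ \emph{Conclusion.} Let $\xi\in C^w_*(U\cup V)$, and let $K$ be the union of the images of its simplices. The disjoint compact sets $K\setminus V$ and $K\setminus U$ have disjoint open neighborhoods $U_0\subset U$ and $V_0\subset V$. For $r$ large, each simplex of $\eta=\sd^r\xi$ lies in $U_0$, in $V_0$ or in $U\cap V$. No point $y$ belongs to both $U_0$ and $V_0$, so each $\eta_y$ lies entirely in $U$ or entirely in $V$.

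Thus every element of $C^w_*(U\cup V)/(C^w_*(U)+C^w_*(V))$ is killed by a power of $\sd$. As $\sd$ is homotopic to the identity, this quotient is acyclic.
\end{proof}

The next proof is the usual computation of $H_*(\R^k,\R^k\setminus\{0\})$, with a parameter.

\begin{proposition}\label{prop:shift}
Let $U\cong\R^k\times Y$ be an open subset of $X$ such that each $\R^k\times\{y\}$ lies in a stratum. Let $x=(0,y_0)$ and $E=\R^k\times\{y_0\}$. Then, for all $i\in\Z$,
$$H^w_i(U,U\setminus E)\cong H^w_{i+k}(X,X\setminus\{x\}).$$
\end{proposition}

\begin{proof}
Let $E_j\subset E$ be defined by $u_{j+1}=\dots=u_k=0$, so that $E_k=E$ and $E_0=\{x\}$. Fix $j\geq1$, and let $V_\pm$ be the complement in $U$ of the closed half-space $E_j\cap\{\pm u_j\leq0\}$. Then
$$V_+\cap V_-=U\setminus E_j\qquad\text{and}\qquad V_+\cup V_-=U\setminus E_{j-1}.$$

Moving the coordinate $u_j$ linearly to $\pm1$ is a homotopy from $\id_U$ to a map $f$ with values in $V_\pm$. It preserves $V_\pm$ and keeps each point in its stratum, so it preserves $U\cap Z$. Let $P$ be its prism operator \cite[proof of Theorem 2.10]{Hat}, which satisfies $\partial P+P\partial=f_*-\id$. Point by point, $f\circ\sigma$ lies in the same strata as $\sigma$, and each simplex of $P\sigma$ lies in the same strata as some $\sigma\circ\zeta$ of type (b). So $f_*$ and $P$ preserve admissible chains, and they act on $C^w_*(U)$ and on $C^w_*(V_\pm)$. Hence $H^w_*(U,V_\pm)=0$.

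The middle term of the exact sequence
$$0\to\frac{C^w_*(U)}{C^w_*(V_+\cap V_-)}\to\frac{C^w_*(U)}{C^w_*(V_+)}\oplus\frac{C^w_*(U)}{C^w_*(V_-)}\to\frac{C^w_*(U)}{C^w_*(V_+)+C^w_*(V_-)}\to0$$
is therefore acyclic. With Proposition~\ref{prop:MV}, we get $H^w_i(U,U\setminus E_j)\cong H^w_{i+1}(U,U\setminus E_{j-1})$. After $k$ steps we reach $H^w_{i+k}(U,U\setminus\{x\})$. This is $H^w_{i+k}(X,X\setminus\{x\})$, by Proposition~\ref{prop:MV} applied to $U$ and $X\setminus\{x\}$.
\end{proof}

\section{Refinements. Theorem~\ref{thm:B}}\label{sec:refinement}

\begin{quote}
This section contains the main argument. We give it for weights and then return to perversities.
\end{quote}

Let $X$ be a refinement of $X'$. A prime marks the objects attached to $X'$. Invariance of domain gives $d\leq d'$, and so $\Sigma'\subset\Sigma$.

\begin{proposition}\label{prop:main}
Let $w$, $w'$ be weights on $X$, $X'$, and let $Z$ be a closed union of strata of $X'$. Suppose that
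\begin{equation}\label{eq:hyp}
w'\leq w\qquad\text{and}\qquad w+d\leq w'+d'.
\end{equation}
Then $C^w_*(X)$ is a subcomplex of $C^{w'}_*(X')$, and the inclusion is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Since $X$ refines $X'$ and $w'\leq w$, a $w$-admissible simplex is $w'$-admissible. For $O$ open, we may therefore set
$$Q_i(O)=H_i\big(C^{w'}_*(O)/C^w_*(O)\big).$$
We prove that $Q_i(O)=0$ for all $O$, by induction on $i$. This is clear for $i<0$. Let $i\geq0$ and assume that $Q_{i-1}$ vanishes on all open sets.

By Proposition~\ref{prop:MV}, applied to $w$ and to $w'$, the quotient complexes have a Mayer-Vietoris sequence,
$$Q_i(U)\oplus Q_i(V)\to Q_i(U\cup V)\to Q_{i-1}(U\cap V)=0.$$
So the family of open sets on which $Q_i$ vanishes is closed under finite unions. It is then closed under all unions, because chains have compact support. It thus suffices to prove $Q_i(U)=0$ for a chart $U$ of $X$, with centre $x$ and axis $E$.

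We do so by descending induction on $k=d(x)$. The set $U\setminus E$ is a union of charts whose centres satisfy $d>k$, and it is empty if $k=n$. Hence $Q_i(U\setminus E)=0$. Represent a class of $Q_i(U)$ by a chain
$$\xi\in C^{w'}_i(U)\quad\text{with}\quad\partial\xi\in C^w_{i-1}(U).$$

\smallskip
$\bullet$ \emph{First case: $i\geq w(x)$.} For $\sigma\colon\Delta^r\to U$, define the cone $c\sigma\colon\Delta^{r+1}\to U$ from \eqref{eq:contraction} by
$$c\sigma(e_0)=x,\qquad c\sigma(1-s,st)=s\cdot\sigma(t)\quad\text{for }0<s\leq1,\ t\in\Delta^r.$$
Its vertices are $x,\sigma(e_0),\dots,\sigma(e_r)$. For $s>0$ we have $\ell(1-s,st)=\ell(t)+1$, and $s\cdot\sigma(t)$ lies in the stratum of $\sigma(t)$, in $X$ and therefore also in $X'$. So, if $r+1\geq w(x)\geq w'(x)$, the cone preserves both $w$-admissibility and $w'$-admissibility. It also preserves the simplices contained in $Z$, as $Z$ is a closed union of strata.

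Let $\eta=\xi-\partial c\xi$. If $i>0$, then $\eta=c\,\partial\xi$. If $i=0$, then $\eta$ is a multiple of the point $x$, and $w(x)=0$. In either case $\eta$ is $w$-admissible, and so is $\partial\eta=\partial\xi$. Thus $\eta\in C^w_i(U)$. The chains $c\xi$ and $\partial c\xi=\xi-\eta$ are $w'$-admissible, so $c\xi\in C^{w'}_{i+1}(U)$. Hence the class of $\xi=\partial c\xi+\eta$ is zero.

\smallskip
$\bullet$ \emph{Second case: $i<w(x)$.} Let $U'$ be a chart of $X'$ centred at $x$, with axis $E'$ of dimension $m=d'(x)$. Proposition~\ref{prop:shift}, for $X'$ and $w'$, applies to $U'$. It also applies to $U$, because $X$ refines $X'$. So
$$H^{w'}_i(U,U\setminus E)\cong H^{w'}_{i+k}(X',X'\setminus\{x\})\cong H^{w'}_{i+k-m}(U',U'\setminus E').$$
By \eqref{eq:hyp}, $i+k-m<w(x)+k-m\leq w'(x)$. The last group is therefore zero, by \eqref{eq:nochains}.

Again by \eqref{eq:nochains}, $\partial\xi\in C^w_{i-1}(U\setminus E)$. So $\xi$ defines a class in $H^{w'}_i(U,U\setminus E)=0$, and we can write
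$$\xi=\partial\alpha+\xi',\qquad\alpha\in C^{w'}_{i+1}(U),\quad\xi'\in C^{w'}_i(U\setminus E).$$
As $\partial\xi'=\partial\xi\in C^w_{i-1}(U\setminus E)$, the class of $\xi$ comes from $Q_i(U\setminus E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $w$ and $w'$ be the weights associated to $\ov p$ and $\ov q$ in Proposition~\ref{prop:dictionary}. Let $x\in S\subset T$ and $\delta=\dim T-\dim S\geq0$. Condition \eqref{eq:hyp} reads $0\leq w(x)-w'(x)\leq\delta$. If $T$ is regular, it holds because $w'(x)=0$, $\delta=\codim S$ and $\ov p(S)\geq0$. If $T$ is singular, then
$$(\codim S-\ov p(S))-(\codim T-\ov q(T))=\delta-(\ov p(S)-\ov q(T))\in[0,\delta],$$
and the difference stays in $[0,\delta]$ when $\max(0,\cdot)$ is applied to both terms.

(i) Apply Proposition~\ref{prop:main} with $Z=\emptyset$.

(ii) Apply Proposition~\ref{prop:main} with $Z=\Sigma'$, for which $C^{w'}_*(X')=\gC^{\ov q}_*(X')$. It remains to see that $C^w_*(X)$ is the same complex for $Z=\Sigma'$ and for $Z=\Sigma$.

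By \eqref{eq:exit}, a filtered simplex lies in a closed union of strata exactly when its last vertex does. Let $\tau$ be a $w$-admissible $i$-simplex $\sigma$, or a facet of $\sigma$. Then $\tau$ is filtered, and its last vertex is $\sigma(e_i)$ or $\sigma(e_{i-1})$, which has weight at most $1$. The additional hypothesis says that $w\geq2$ on $\Sigma\setminus\Sigma'$. So $\tau$ lies in $\Sigma$ if and only if it lies in $\Sigma'$. The admissible chains and their boundaries are thus the same for the two choices of $Z$.
\end{proof}

\section{The intrinsic CS set. Theorem~\ref{thm:A}}\label{sec:intrinsic}

\begin{quote}
We recall the objects which appear in Theorem~\ref{thm:A} and verify the hypotheses of Theorem~\ref{thm:B}.
\end{quote}

Write $x\sim y$ if there are neighborhoods $U$ of $x$ and $V$ of $y$ with $(U,x)\cong(V,y)$ as topological spaces. The following construction is due to King, who credits Sullivan.

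\begin{proposition}[{\cite{King}, \cite[Section 2.10]{FBook}}]\label{prop:intrinsic}
In a CS set $X$, any two points of a stratum are equivalent. Let $X^*_k$ be the union of the equivalence classes contained in $X_k$. These subsets define a CS set $X^*$, of the same dimension as $X$, which depends only on the underlying space.
\end{proposition}

In particular, $X$ is a refinement of $X^*$. For strata of $X$, write $S\sim R$ if their points are equivalent. This holds when $S$ and $R$ lie in the same stratum of $X^*$. A \emph{source} of a stratum $T$ of $X^*$ is a stratum $R\subset T$ of $X$ with $\dim R=\dim T$.

\begin{proposition}\label{prop:source}
If a stratum $S$ of $X$ lies in the stratum $T$ of $X^*$, then $S\subset\ov R$ for some source $R$ of $T$.
\end{proposition}

\begin{proof}
Take a chart $U$ of $X$ centred at a point of $S$. Among the strata of $X$ which lie in $T$ and meet $U$, choose $R$ of maximal dimension $r$. Then $(T\cap U)\setminus X_{r-1}$ is a non-empty open subset of $T$, contained in the $r$-manifold $X_r\setminus X_{r-1}$. Since also $R\subset T$, invariance of domain gives $\dim T=r$. So $R$ is a source.

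If $R$ meets a chart, then $\ov R$ contains its axis, as one sees by changing $u$ and contracting. Hence the closed subset $S\cap\ov R$ of $S$ is non-empty and open in $S$. As $S$ is connected, $S\subset\ov R$.
\end{proof}

For a singular stratum $S$, set $D\ov p(S)=\codim S-2-\ov p(S)$.

\begin{definition}[{\cite[Definition 6.8]{CST}}]\label{def:K}
Consider the following conditions on a perversity $\ov p$ on $X$.
\begin{enumerate}[(A)]
\item $\ov p(S)\geq0$ for each singular stratum $S$ equivalent to a regular one.
\item $\ov p(R)\leq\ov p(S)$ and $D\ov p(R)\leq D\ov p(S)$ whenever $R$ is a singular source, $S\subset\ov R$ and $S\sim R$.
\item $\ov p$ takes the same value on all the sources of a given stratum $T$ of $X^*$. This value is denoted by $\nu_*\ov p(T)$.
\item $D\ov p(S)\geq0$ for each singular stratum $S$ equivalent to a regular one.
\end{enumerate}
A \emph{K-perversity} satisfies (A), (B) and (C). A \emph{K$^*$-perversity} satisfies all four.
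\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We apply Theorem~\ref{thm:B} to $X'=X^*$ and $\ov q=\nu_*\ov p$. Given $S\subset T$, take $R$ as in Proposition~\ref{prop:source}. Then $S\sim R$ and $\ov q(T)=\ov p(R)$.

If $T$ is singular, so is $R$, and the two inequalities of (B) are exactly
$$\ov q(T)\leq\ov p(S)\leq\ov q(T)+\dim T-\dim S.$$
If $T$ is regular, so is $R$, and $\ov q(T)=0\leq\ov p(S)$. This is (A) for $S$ singular, and is trivial for $S$ regular. Finally, (D) gives the additional hypothesis of Theorem~\ref{thm:B}(ii).
\end{proof}

\begin{remark}
Suppose that $\ov p$ depends only on the codimension, with $\ov p(1)\geq0$ and $\ov p(k)\leq\ov p(k+1)\leq\ov p(k)+1$ for $k\geq1$. Then Theorem~\ref{thm:B}(i) applies directly to $X'=X^*$ and $\ov q=\ov p$. The classical topological invariance therefore does not need Proposition~\ref{prop:source}.
\end{remark}

\begin{thebibliography}{99}

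\bibitem{CST} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Intersection homology. General perversities and topological invariance}, Illinois J. Math. \textbf{63} (2019), 127--163; arXiv:1602.03009.

\bibitem{FBook} G.~Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.

\bibitem{FShort} G.~Friedman, \emph{Two short proofs of the topological invariance of intersection homology}, J. Singul. \textbf{25} (2022), 144--149; arXiv:1904.06456.

\bibitem{FTors} G.~Friedman, \emph{Topological invariance of torsion-sensitive intersection homology}, arXiv:1907.07790.

\bibitem{GM1} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{GM2} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

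\bibitem{King} H.~C. King, \emph{Topological invariance of intersection homology without sheaves}, Topology Appl. \textbf{20} (1985), 149--160.

\bibitem{Lur} J.~Lurie, \emph{Higher algebra}, manuscript, 2017.

\bibitem{Sar} M.~Saralegi-Aranguren, \emph{Refinement invariance of intersection (co)homologies}, arXiv:1909.05929.

\bibitem{Val} G.~Valette, \emph{A Lefschetz duality for intersection homology}, Geom. Dedicata \textbf{169} (2014), 283--299.

\end{thebibliography}

\end{document}
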